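\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mrad}{\mathcal{M}_{\mathrm{rad}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[The Fokker-Planck equation for bosons by reflection]{The planar Fokker-Planck equation for bosons: convergence to equilibrium by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ca\~nizo, Carrillo, Lauren\c{c}ot and Rosado that solutions of the planar Fokker-Planck equation for bosons exist for all times and tend to a Bose-Einstein distribution. The new observation is that the difference between a solution and its mirror image decays as it does for the linear equation, because the nonlinear drift has a favorable sign. This reduces the general case to the radial one, which the Hopf-Cole transformation linearizes. No entropy, compactness argument or Csisz\'ar-Kullback inequality is needed, and we obtain an exponential rate with or without radial symmetry.
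\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nonlinear Fokker-Planck equations are among the simplest kinetic models whose equilibria obey quantum statistics. The one proposed for bosons by Kaniadakis and Quarati \cite{KQ} is
\begin{equation}\label{befp}
\partial_t f=\Delta f+\dv\big(vf(1+f)\big),\qquad f(0)=f_0\ge0,
\end{equation}
for a density $f=f(t,v)$ with $t\ge0$ and $v\in\R^d$. We call it the BEFP equation. It conserves the mass $m=\int f_0\dd v$. When $d=2$ there is an equilibrium of every mass $m>0$, namely
\begin{equation}\label{equilibrium}
f_\infty(v)=\frac1{\beta e^{|v|^2/2}-1},\qquad \beta=\big(1-e^{-m/2\pi}\big)^{-1}.
\end{equation}

The behavior of \eqref{befp} depends on the dimension. The case $d=1$ is treated by entropy methods in \cite{CRS}. For $d=3$ solutions can blow up \cite{T}, and their continuation is studied in \cite{H}. In the critical dimension $d=2$, which we consider from now on, Ca\~nizo, Carrillo, Lauren\c{c}ot and Rosado \cite[Theorems 4.2 and 4.3]{CCLR} proved the following. Write $\|f\|_{L^p_\ell}=\|(1+|v|^\ell)f\|_p$ and let $\ell>2$. Every non-negative $f_0\in L^\infty_\ell$ gives rise to a unique global solution. If also $f_0\in L^1_\ell$, this solution stays bounded in $L^1_\ell\cap L^\infty_\ell$ and tends to $f_\infty$ in $L^1$.

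Their proof has two parts. First, a Hopf-Cole transformation maps radial solutions to solutions of the linear Fokker-Planck (FP) equation
\begin{equation}\label{fp}
\partial_t g=\Delta g+\dv(vg),
\end{equation}
and a general solution is bounded above by a radial one. Second, convergence without symmetry is derived, with no rate, from the dissipation of entropy. This involves extracting a strongly convergent sequence, identifying its limit, passing to the limit in the entropy, and proving a Csisz\'ar-Kullback inequality. More recent quantitative results also rest on entropy. Arnold, Pirner and Toshpulatov \cite{APT} prove exponential decay, even for a spatially inhomogeneous model, of global solutions lying between two equilibria. For fermions, Alonso and Lods \cite{AL} remove a restriction of this kind by combining entropy with $L^1$ contraction and a De Giorgi iteration.

We keep the strategy of the first part of \cite{CCLR} and show that the entropy part can be dispensed with. Let $\sigma$ be the reflection across a line through the origin. Then $f\circ\sigma$ is again a solution, and $w=f-f\circ\sigma$ satisfies
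\[
\partial_t w=\Delta w+\dv\big((1+f+f\circ\sigma)\,v\,w\big),\qquad w=0\ \text{ on the line}.
\]
On each half-plane this is a Fokker-Planck equation with an absorbing boundary. The nonlinear part of the drift pushes towards the boundary, so it can be discarded, however large $f$ is. Averaging over $\sigma$, we find that $f(t)$ is close to its mean over circles, $\bar f(t)$. The radial solution issued from $\bar f(t)$ converges to $f_\infty$, and by $L^1$ contraction $f$ never moves away from it. This is the whole proof of convergence. To make it rigorous we only have to put an explicit weight in the $L^1$ contraction principle, which is needed for existence in any case.

Comparing a solution with its mirror images is a classical way to prove asymptotic symmetry for parabolic equations; see \cite{Pol}. Our weight is the probability that an Ornstein-Uhlenbeck process has not yet hit a line, familiar from coupling by reflection \cite{LR}. A duality approach to the decay of linear Fokker-Planck equations is developed in \cite{Por}. We have not found these ideas applied to \eqref{befp}. No result on the nonlinear equation is quoted below: we use only the solution formula and uniqueness for \eqref{fp}, and interior regularity for the heat equation.

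Section~\ref{sec:change} presents the change of variables of \cite{CCLR} in Cartesian form, where it takes one identity and the origin needs no separate treatment. Section~\ref{sec:radial} derives the results on radial solutions. The radial decay estimate stated in \cite{CCLR} needs a weight on the initial datum, as we show in Remark~\ref{rem:weight}. Section~\ref{sec:general} contains the main results, Theorems~\ref{thm:global} and~\ref{thm:convergence}. Theorem numbers in \cite{CCLR} refer to the arXiv version.

\section{The change of variables}\label{sec:change}

Let $\Mrad$ be the set of finite, non-negative, radially symmetric measures on $\R^2$. An element $\mu$ is determined by
\[
M_\mu(v):=\frac1{2\pi}\,\mu\big(\{y:|y|\le|v|\}\big),
\]
which can be any bounded, non-negative, nondecreasing and right-continuous function of $|v|$. A sequence $\mu_j$ converges weakly-$*$ to $\mu$ exactly when its masses are bounded and $M_{\mu_j}\to M_\mu$ almost everywhere. Hence the relation
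\[
M_f=\log(1+M_g)
\]
defines a bijection $f=\Lambda(g)$ of $\Mrad$ which, like its inverse, preserves weak-$*$ convergence of sequences. If $f$ has mass $m$, then $g$ has mass $2\pi(e^{m/2\pi}-1)$. If one of them is a function, then so is the other, and
\begin{equation}\label{change}
f=\frac g{1+M_g},\qquad g=fe^{M_f}.
\end{equation}
For $g=ce^{-|v|^2/2}$ we have $M_g=c(1-e^{-|v|^2/2})$. Therefore
\[
f_\infty=\Lambda(g_\infty),\qquad\text{where } g_\infty:=(e^{m/2\pi}-1)\,e^{-|v|^2/2}.
\]
If $f_i=\Lambda(g_i)$, $i=1,2$, are functions of mass $m$, then \eqref{change} gives the pointwise bounds
\begin{equation}\label{lip}
\begin{aligned}
|f_1-f_2|&\le|g_1-g_2|+g_2\,\|g_1-g_2\|_1,\\
|g_1-g_2|&\le e^{m/2\pi}\big(|f_1-f_2|+f_2\,\|f_1-f_2\|_1\big).
\end{aligned}
\end{equation}

\begin{dfn}
A \emph{radial solution} of \eqref{befp} or \eqref{fp} is a weakly-$*$ continuous map $[0,\infty)\to\Mrad$ which, for $t>0$, is a function of class $\mathcal C^1_t\mathcal C^2_v$ satisfying the equation.
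\end{dfn}

\begin{prp}[Hopf-Cole transformation]\label{prp:change}
Let $f(t)=\Lambda(g(t))$ for $t\ge0$. Then $f$ is a radial solution of \eqref{befp} if and only if $g$ is a radial solution of \eqref{fp}.
\end{prp}

\begin{proof}
For a radial function $u$ we have $M_u(v)=|v|^2\int_0^1u(\lambda v)\lambda\dd\lambda$. So \eqref{change} preserves the class $\mathcal C^1_t\mathcal C^2_v$ in both directions. Consider the fluxes $J=\nabla f+vf(1+f)$ and $I=\nabla g+vg$. Since $\nabla M_f=vf$, we have $I=e^{M_f}J$, and therefore
\[
\partial_tg-\dv I=e^{M_f}\big(\partial_tf-\dv J\big)+g\,\big(\partial_tM_f-v\cdot J\big).
\]
It remains to see that either equation makes the last term vanish. Integrating \eqref{befp} over the disc of radius $|v|$ gives $\partial_tM_f=v\cdot J$. Integrating \eqref{fp} gives $\partial_tM_g=v\cdot I$, which is the same relation multiplied by $e^{M_f}$.
\end{proof}

\section{Radially symmetric solutions}\label{sec:radial}

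Put $G_\theta(v)=(2\pi\theta)^{-1}e^{-|v|^2/2\theta}$, $\vartheta(t)=1-e^{-2t}$ and $\nu(t)=e^{2t}-1$. Equation \eqref{fp} is a rescaled heat equation. For a finite measure $g_0$, its only solution which is weakly-$*$ continuous in time with values in finite measures is
\begin{equation}\label{mehler}
S_tg_0(v)=\int_{\R^2}G_{\vartheta(t)}(v-e^{-t}y)\,g_0(\mathrm dy);
\end{equation}
see for instance \cite{CT}. The semigroup $S_t$ is strongly continuous on $L^1$, preserves mass, sign and radial symmetry, and fixes $g_\infty$.

\begin{thm}[Existence of radial solutions]\label{thm:radial}
For every $f_0\in\Mrad$ of mass $m>0$, problem \eqref{befp} has exactly one radial solution, $f(t)=\Lambda(S_t\Lambda^{-1}(f_0))$. It has mass $m$ and satisfies $0<f(t,v)\le(e^{m/2\pi}-1)/\vartheta(t)$ for $t>0$. If $f_0\in L^1$, then $f\in\mathcal C([0,\infty),L^1)$ and
\begin{equation}\label{dominate}
f(t)\le e^{m/2\pi}S_tf_0 .
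\end{equation}
\end{thm}

\begin{proof}
Combine Proposition~\ref{prp:change} with \eqref{mehler}. The bounds follow from $f\le g\le e^{m/2\pi}f$, and the continuity in $L^1$ from \eqref{lip}.
\end{proof}

We measure decay with the weight $\omega_t(v):=\min\{1,e^{-t}(1+|v|)\}$. For $t>0$ and $0<k\le1$ it satisfies
\begin{equation}\label{omega}
\min\Big\{1,\frac{|v|}{\sqrt{\nu(t)}}\Big\}\le2\omega_t(v),\qquad e^{-t}\le\omega_t(v)\le e^{-kt}(1+|v|^k).
\end{equation}
For the first inequality, note that $\omega_t\ge1/2$ if $e^t\le2$, and $\sqrt{\nu(t)}\ge e^t/2$ otherwise.

\begin{thm}[Convergence of radial solutions]\label{thm:radial-decay}
Let $f$ be the radial solution with initial datum $f_0\in L^1$ of mass $m>0$. There is a constant $K$, depending only on $m$, such that
\[
\|f(t)-f_\infty\|_1\le K\int_{\R^2}\omega_t\,|f_0-f_\infty|\dd v\qquad\text{for all }t\ge0.
\]
In particular $f(t)\to f_\infty$ in $L^1$, and $\|f(t)-f_\infty\|_1\le Ke^{-t}\|f_0-f_\infty\|_{L^1_1}$.
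\end{thm}

\begin{proof}
The function $\xi=\Lambda^{-1}(f_0)-g_\infty$ has integral zero, so in the formula for $S_t\xi$ we may subtract $G_{\vartheta(t)}(v)$ from the kernel. Since
\[
\|G_\theta(\cdot-a)-G_\theta\|_1\le\min\{2,|a|/\sqrt\theta\}
\]
and $e^{2t}\vartheta(t)=\nu(t)$, we get $\|S_t\xi\|_1\le4\int\omega_t|\xi|\dd v$ from \eqref{omega}. The two bounds \eqref{lip} then give
\[
\|f(t)-f_\infty\|_1\le C(m)\Big(\int\omega_t|f_0-f_\infty|\dd v+\|f_0-f_\infty\|_1\int\omega_tf_\infty\dd v\Big).
\]
The last integral is at most $e^{-t}\|f_\infty\|_{L^1_1}$. As $e^{-t}\le\omega_t$, the second term is bounded by a multiple of the first.
\end{proof}

\begin{rem}\label{rem:weight}
In \cite[Theorem 3.6]{CCLR} the bound is stated as $K(m)e^{-t}\|f_0-f_\infty\|_1$, without a weight. That form cannot hold. Fix $t>0$ and take radial data of mass $m$ supported in $\{|v|\ge R\}$. By \eqref{dominate}, $f(t)\to0$ locally uniformly as $R\to\infty$, so $\|f(t)-f_\infty\|_1\to2m$. Since $\|f_0-f_\infty\|_1\le2m$, we would get $K(m)\ge e^t$ for every $t$.
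\end{rem}

\section{General solutions}\label{sec:general}

\begin{dfn}\label{dfn:solution}
A \emph{solution} of the BEFP equation on $[0,T)$ is a function $f\in\mathcal C([0,T),L^1(\R^2))$ which is of class $\mathcal C^1_t\mathcal C^2_v$ and satisfies the equation for $t>0$, and is bounded on $[t_1,t_2]\times\R^2$ whenever $0<t_1<t_2<T$.
\end{dfn}

By Theorem~\ref{thm:radial}, radial solutions with integrable data are solutions in this sense. Our tool is the usual proof of $L^1$ contraction by Kato's inequality (compare \cite{Kato} and \cite[Lemma 2.6]{CLR}), carried out with a weight. The conditions on the weight involve only the linear equation.

\begin{lem}[Weighted contraction]\label{lem:kato}
Let $f_1,f_2$ be non-negative solutions on $[0,T)$, let $w=f_1-f_2$ and $0<t<T$. Let $\phi\ge0$ be continuous on $[0,t)\times\R^2$, with $\phi(s)\to\phi(t)$ almost everywhere as $s\uparrow t$. Assume that on the open set $\{(s,v):0<s<t,\ w(s,v)>0\}$ the function $\phi$ is smooth and
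\begin{equation}\label{dual}
v\cdot\nabla\phi\ge0,\qquad\partial_s\phi+\Delta\phi-v\cdot\nabla\phi\le0 .
\end{equation}
Then
\[
\int_{\R^2}w_+(t)\,\phi(t)\dd v\le\int_{\R^2}w_+(0)\,\phi(0)\dd v .
\]
For $\phi\equiv1$ this holds whatever the signs of $f_1$ and $f_2$.
\end{lem}

\begin{proof}
We may assume that $\phi$ is bounded. Indeed, $\phi/(1+\delta\phi)$ is an increasing concave function of $\phi$, so it also satisfies \eqref{dual}, and it increases to $\phi$ as $\delta\downarrow0$.

We have $\partial_sw=\Delta w+\dv(bw)$ with $b=(1+f_1+f_2)v$. Let $\eta$ be smooth and convex, zero on $(-\infty,\eps]$ and of slope one on $[2\eps,\infty)$. Then $0\le r\eta'(r)-\eta(r)\le2\eps$, so that
\begin{equation}\label{kato}
\partial_s\eta(w)\le\Delta\eta(w)+\dv\big(b\,\eta(w)\big)+2\eps\,|\dv b| .
\end{equation}
Fix $0<s_1<s_2<t$. For $R\ge1$ let $\chi_R(v)=\chi(|v|/R)$, where $\chi$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Where $w>0$, the first condition in \eqref{dual} gives $b\cdot\nabla\phi\ge v\cdot\nabla\phi$ and $\nabla\chi_R\cdot\nabla\phi\le0$. Hence, at such points with $s_1\le s\le s_2$,
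\[
(\partial_s+\Delta-b\cdot\nabla)(\phi\chi_R)\le\phi\,(\Delta\chi_R-b\cdot\nabla\chi_R)\le C\,\mathbf 1_{\{|v|\ge R\}},
\]
with $C$ independent of $R$. Multiply \eqref{kato} by $\phi\chi_R$ and integrate by parts, which is allowed because $\phi$ is smooth near the support of $\eta(w)$. We obtain
\[
\Big[\int\eta(w)\phi\chi_R\dd v\Big]_{s=s_1}^{s=s_2}\le C\int_{s_1}^{s_2}\!\int_{|v|\ge R}|w|\dd v\dd s+C_R\,\eps .
\]
Now let $\eps\to0$, then $R\to\infty$, and finally $s_1\to0$ and $s_2\to t$. The signs of $f_1,f_2$ entered only through $b\cdot\nabla\phi\ge v\cdot\nabla\phi$, which is trivial for $\phi\equiv1$.
\end{proof}

\begin{cor}\label{cor:contraction}
Let $f_1,f_2$ be solutions on $[0,T)$ and $0\le t<T$.
\begin{enumerate}
\item[(i)] We have $\|f_1(t)-f_2(t)\|_1\le\|f_1(0)-f_2(0)\|_1$, and $f_1(0)\le f_2(0)$ implies $f_1(t)\le f_2(t)$. In particular solutions are unique, and non-negative if their data are.
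\item[(ii)] If $f_1,f_2\ge0$ and $k>0$, then $\|f_1(t)-f_2(t)\|_{L^1_k}\le C_k\|f_1(0)-f_2(0)\|_{L^1_k}$, where $C_k$ depends only on $k$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Lemma~\ref{lem:kato} to $f_1-f_2$ and to $f_2-f_1$. For (i) take $\phi\equiv1$. For (ii) let $V=(1+|v|^2)^{k/2}$. Since $\Delta V-v\cdot\nabla V\sim-kV$ at infinity, there is $c>0$ with $\Delta V-v\cdot\nabla V\le\frac k2(c-V)$. Then $\phi(s)=c+e^{-k(t-s)/2}(V-c)$ is positive and satisfies \eqref{dual}, with $\phi(t)=V$ and $\phi(0)\le c+V$.
\end{proof}

\begin{thm}[Global existence]\label{thm:global}
Let $f_0\in L^\infty_\ell(\R^2)$ be non-negative, with $\ell>2$. Then \eqref{befp} has a unique solution on $[0,\infty)$. It is non-negative, conserves mass, and satisfies $\sup_{t\ge0}\|f(t)\|_{L^\infty_\ell}<\infty$. If $f_0\in L^1_\ell$, then also $\sup_{t\ge0}\|f(t)\|_{L^1_\ell}<\infty$.
\end{thm}

\begin{proof}
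We construct a local solution by the standard fixed point argument, as in \cite{CLR}, and bound it by a radial one, as in \cite{CCLR}.

\smallskip\noindent\textbf{Step 1: Linear bounds.}
For all $t>0$, and for scalar or vector valued $\xi$ respectively,
\begin{equation}\label{linear}
\|S_t\xi\|_{L^\infty_\ell}\le C_0\|\xi\|_{L^\infty_\ell},\qquad\|S_t\dv\xi\|_{L^\infty_\ell}\le C_0\,t^{-1/2}\|\xi\|_{L^\infty_\ell}.
\end{equation}
To see this, write $\vartheta=\vartheta(t)$. The kernel of $S_t\dv$ is $e^{-t}(\nabla G_\vartheta)(v-e^{-t}y)$. We have $G_\vartheta+\sqrt\vartheta\,|\nabla G_\vartheta|\le CG_{2\vartheta}$ and $e^{2t}\vartheta\ge t$, so it suffices to check that
\[
\int_{\R^2}\frac{G_{2\vartheta}(v-e^{-t}y)}{1+|y|^\ell}\dd y\le C\min\{1,|v|^{-\ell}\}.
\]
The integral is at most $\min\{e^{2t},C/\vartheta\}\le C$. The region $|y|\ge e^t|v|/2$ contributes at most $2^\ell e^{(2-\ell)t}|v|^{-\ell}$, and its complement at most $CG_{2\vartheta}(v/2)\le C\vartheta^{\ell/2-1}|v|^{-\ell}$. Both are bounded by $C|v|^{-\ell}$ because $\ell>2$.

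\smallskip\noindent\textbf{Step 2: Local solutions.}
Note that $L^\infty_\ell\subset L^1$ and $\|vf_1f_2\|_{L^\infty_\ell}\le\|f_1\|_{L^\infty_\ell}\|f_2\|_{L^\infty_\ell}$. By \eqref{linear}, the right hand side of
\begin{equation}\label{duhamel}
f(t)=S_tf_0+\int_0^tS_{t-s}\dv\big(vf(s)^2\big)\dd s
\end{equation}
is a contraction, for the norm $\sup_t\|f(t)\|_{L^\infty_\ell}$, on the set of $f\in\mathcal C([0,\tau],L^1)$ where this norm is at most $2C_0\|f_0\|_{L^\infty_\ell}$. Here $\tau>0$ depends only on $\ell$ and an upper bound for $\|f_0\|_{L^\infty_\ell}$. Thus \eqref{duhamel} can be solved on a maximal interval $[0,T)$, and $T=\infty$ if $\|f(t)\|_{L^\infty_\ell}$ stays bounded. Integrating \eqref{duhamel} in $v$ shows that mass is conserved. As a locally bounded distributional solution of $\partial_tf-\Delta f=\dv(vf(1+f))$, the function $f$ is smooth for $t>0$, by bootstrapping interior regularity for the heat equation \cite{LSU}. So it is a solution in the sense of Definition~\ref{dfn:solution}. It is unique and non-negative by Corollary~\ref{cor:contraction}(i).

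\smallskip\noindent\textbf{Step 3: Uniform bounds.}
Let $F$ be the radial solution with datum $F_0=\|f_0\|_{L^\infty_\ell}(1+|v|^\ell)^{-1}\ge f_0$. By comparison and \eqref{dominate},
\[
0\le f(t)\le F(t)\le e^{\|F_0\|_1/2\pi}S_tF_0 .
\]
By \eqref{linear}, $f(t)$ is bounded in $L^\infty_\ell$ uniformly in $t$, and so $T=\infty$. The bound in $L^1_\ell$ is Corollary~\ref{cor:contraction}(ii) with $f_2=0$.
\end{proof}

\begin{rem}
Being continuous in $L^1$ and bounded in $L^\infty_\ell$, the solution is weakly-$*$ continuous in $L^\infty_\ell$ and strongly continuous in $L^p_1$ for $2\le p<\infty$. The continuity in $L^\infty_\ell$ stated in \cite[Theorem 4.2]{CCLR} has to be read in the weak-$*$ sense, since smooth functions cannot converge uniformly to a discontinuous $f_0$.
\end{rem}

We come to the reflection argument. From now on $f_0$ has mass $m>0$, the equilibrium $f_\infty$ is given by \eqref{equilibrium}, and $\bar f(t,v)$ is the mean of $f(t)$ over the circle of radius $|v|$ centered at the origin.

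\begin{lem}[Asymptotic symmetry]\label{lem:symmetry}
Every non-negative solution $f$ on $[0,\infty)$ satisfies
\[
\|f(t)-\bar f(t)\|_1\le4\int_{\R^2}\omega_t\,|f_0-f_\infty|\dd v\qquad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
For a unit vector $n$ let $\sigma v=v-2(v\cdot n)n$. Then $f\circ\sigma$ is a solution, and $w=f-f\circ\sigma$ vanishes on the line $v\cdot n=0$. For $0\le s<t$ set
\[
\phi(s,v)=E(x),\qquad x=\frac{|v\cdot n|}{\sqrt{\nu(t-s)}},\qquad E(x)=\sqrt{\frac2\pi}\int_0^xe^{-z^2/2}\dd z .
\]
Off the line, $\phi$ is smooth, tends to $1$ as $s\uparrow t$, and satisfies $v\cdot\nabla\phi=xE'(x)\ge0$. Since $E''=-xE'$ and $\nu'=2(\nu+1)$, we also have there, with $\nu=\nu(t-s)$,
\[
\partial_s\phi+\Delta\phi-v\cdot\nabla\phi=xE'(x)\Big(\frac{\nu+1}\nu-\frac1\nu-1\Big)=0 .
\]
So Lemma~\ref{lem:kato} applies to $w$ and to $-w$. As $E(x)\le\min\{1,x\}$, we have $\phi(0)\le2\omega_t$ by \eqref{omega}. Using that $\omega_t$ and $f_\infty$ are radial, we get
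\[
\|f(t)-f(t)\circ\sigma\|_1\le2\int\omega_t|f_0-f_0\circ\sigma|\dd v\le4\int\omega_t|f_0-f_\infty|\dd v .
\]
The average of $f(t)\circ\sigma$ over all $n$ is $\bar f(t)$, and the lemma follows.
\end{proof}

\begin{thm}[Convergence to equilibrium]\label{thm:convergence}
Let $f_0\in L^\infty_\ell(\R^2)$, $\ell>2$, be non-negative with mass $m>0$, and let $f$ be the solution of \eqref{befp}. Then $f(t)\to f_\infty$ in $L^1$ exponentially fast. More precisely, for $0<k\le1$ there is a constant $C$, depending only on $m$ and $k$, such that
\[
\|f(t)-f_\infty\|_1\le Ce^{-kt/2}\,\|f_0-f_\infty\|_{L^1_k}\qquad\text{for all }t\ge0.
\]
The right hand side is finite whenever $k<\ell-2$, and for $k=1$ if $f_0\in L^1_\ell$.
\end{thm}

\begin{proof}
Fix $t>0$, and let $h$ be the radial solution with datum $\bar f(t)$, which has mass $m$. Corollary~\ref{cor:contraction}(i) and Lemma~\ref{lem:symmetry} give
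\[
\|f(2t)-h(t)\|_1\le\|f(t)-\bar f(t)\|_1\le4\int\omega_t|f_0-f_\infty|\dd v .
\]
Theorem~\ref{thm:radial-decay} and the radial symmetry of $\omega_t$ and $f_\infty$ give
\[
\|h(t)-f_\infty\|_1\le K\int\omega_t|\bar f(t)-f_\infty|\dd v\le K\int\omega_t|f(t)-f_\infty|\dd v .
\]
Add the two estimates, and use \eqref{omega} and Corollary~\ref{cor:contraction}(ii) with $f_2=f_\infty$:
\[
\|f(2t)-f_\infty\|_1\le(4+KC_k)\,e^{-kt}\,\|f_0-f_\infty\|_{L^1_k}.\qedhere
\]
\end{proof}

\begin{rem}
Interpolation with the bound of Theorem~\ref{thm:global} yields exponential convergence in $L^p$ for every $1\le p<\infty$. The exponent $k/2$ does not depend on the mass, but we do not claim that it is optimal.
\end{rem}

\end{document}
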